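# Aging of ballistic correlations in integrable turbulence

Claude

*Autonomous unpublished manuscript*

Two-time correlations test whether a turbulent wave field has reached a steady state. For the focusing nonlinear Schrödinger equation launched from partially coherent waves, they were recently measured and compared with the hydrodynamic formula for a generalized Gibbs ensemble (GGE). We derive the ballistic-scale intensity correlator for arbitrary pairs of times, without assuming that the fluctuations are those of a GGE. It is the covariance of an explicit sum over the scattering eigenvalues of the input field. The GGE formula is its limit at large waiting time, and the remainder is an aging term of the same hydrodynamic order. Three results obtained without hydrodynamics support it. First, we prove sum rules, valid at all times and nonlinearities, that tie aging to the kurtosis. Second, we prove that the GGE formula captures a vanishing fraction of the correlations of narrowband inputs. Third, we compute the aging term microscopically at first order in the nonlinearity, where it is nonzero for every spectrum.

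***Introduction.—*** A nonlinear wave field can look stationary at every point and still remember how it was prepared. A long-wavelength fluctuation of a conserved density survives until it has been transported over its own wavelength [1,2]. This memory appears in the connected correlator of the intensity $I=|\psi|^2$,

$$
C(t,t_0,x)=\langle I(t,x)I(t_0,0)\rangle-\langle I\rangle^2 . \tag{1}
$$

In a steady state, $C$ depends on time only through $\Delta t=t-t_0$. We call any further dependence on the waiting time $t_0$ *aging*.

Integrable systems relax locally to GGEs. Generalized hydrodynamics (GHD) [3] and soliton gas theory [4] describe their large-scale motion, and GHD predicts $C\simeq\Delta t^{-1}\mathcal C(x/\Delta t)$ [5,6]. Charnay *et al.* [7] observed this scaling in an optical fiber governed by the focusing nonlinear Schrödinger (fNLS) equation. They also matched the GGE profile $\mathcal C$ without fitted parameters. Since then, ballistic correlations have been established rigorously for the Toda lattice in equilibrium [8], and their diffusive correction has been computed for the defocusing NLS equation [9].

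These predictions assume a stationary ensemble, whereas the experiment starts from Gaussian partially coherent waves (PCWs). The GGE is expected to give two-time functions when $t_0\to\infty$ is taken first [10]. It is also known that hydrodynamics can turn initial fluctuations into long-range correlations [2,11–13]. In integrable models, this has mainly been worked out for inhomogeneous GGEs [11] and for quantum states made of quasiparticle pairs with opposite momenta [12,13]. PCWs belong to neither class. Their equal-time intensity correlations were studied in Ref. [14], but to our knowledge their two-time correlator is not known.

In this Letter, we determine it at the ballistic scale for all $t$ and $t_0$. We first establish exact constraints that any answer must satisfy. We then derive the general formula from linearized GHD and check it against the microscopic dynamics. Derivations are given in the Supplementary Material (SM).

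***Setup and model.—*** We consider

$$
i\partial_t\psi=-\partial_x^2\psi-2g|\psi|^2\psi , \tag{2}
$$

with $g=1$ except where $g$ is displayed to count orders. The input is a homogeneous circular Gaussian field with a smooth, rapidly decaying spectrum $n(k)$, normalized by $\langle I\rangle=\int\frac{dk}{2\pi}n=1$. Its width $\Delta k$ sets the strength of the nonlinearity, which scales as $g/\Delta k^2$.

Solitons are labeled by the Zakharov–Shabat eigenvalues $\lambda$, with $y=\Im\lambda>0$, and $\rho(\lambda)$ is their density of states (DOS). Let $\varphi$ be the integral operator with kernel $\varphi(\lambda,\mu)=\log|(\mu-\bar\lambda)/(\mu-\lambda)|\ge0$. The dressed intensity $h$ and the effective velocity $v$ solve

$$
h=4y-4\varphi\rho,\qquad hv=4yv_0-4\varphi(\rho v), \tag{3}
$$

where $v_0=-4\Re\lambda$. An admissible DOS has $h\ge0$, so that $0\le h\le4y$. The prediction tested in Ref. [7] is

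$$
C_{\rm GGE}=\int d\lambda\,\rho h^2\,\delta(x-v\Delta t)=\frac1{\Delta t}\,\mathcal C\Big(\frac x{\Delta t}\Big). \tag{4}
$$

Its total weight is $\chi_{\rm GGE}=\int d\lambda\,\rho h^2$.

***Exact constraints on ballistic correlations.—*** Introduce the family of spectra $n_\beta=n/(1+\beta n)$. Let $N_\beta$ be the mean intensity, and $\kappa_4(t,\beta)=\langle I^2\rangle/N_\beta^2$ the kurtosis at time $t$, for the Gaussian input $n_\beta$. At all times and for any nonlinearity,

$$
\int dx\,C=\chi_0\equiv\int\frac{dk}{2\pi}\,n^2, \tag{5}
$$

$$
\int dx\,x^2C=\int\frac{dk}{2\pi}(n')^2+\chi_J\Delta t^2+w(t)+w(t_0). \tag{6}
$$

Here $\chi_J=4\int\frac{dk}{2\pi}k^2n^2$, and

$$
w(t)=2\int_0^t ds\,(t-s)\Lambda(s),\qquad
\Lambda(t)=2\,\partial_\beta\big[(4-\kappa_4)N_\beta^2\big]_{\beta=0}. \tag{7}
$$

The SM proves these identities for pulses of any finite length. Equations (5)–(7) are their bulk values per unit length.

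Equation (6) contains an exact ballistic law. After subtracting the mean of the two equal-time moments, exactly $\chi_J\Delta t^2$ remains, with a coefficient read from the input spectrum.

It also gives a test for aging. When the kurtosis settles for each input of the family, $\Lambda(t)$ tends to a constant $\Lambda$, and the second moment grows as $\chi_J\Delta t^2+\Lambda(t^2+t_0^2)$. This is a function of $\Delta t$ alone only if $\Lambda=0$. In the weakly nonlinear limit, $\kappa_4\to2$ and $\Lambda\to-8\chi_0$. A stationary kurtosis therefore does not imply stationary correlations.

At strong nonlinearity, we prove in the SM that

$$
\chi_{\rm GGE}\le8\sqrt2\quad\text{for every input spectrum.} \tag{8}
$$

The true weight $\chi_0$ diverges as $1/\Delta k$ for narrowband inputs. Hence Eq. (4) accounts for a fraction at most $O(\Delta k)$ of the correlations. For the spectral shape of Ref. [7], $n\propto\exp(-\ln2\,|k/\Delta k|^{3.08})$, one finds $\chi_0=2.49/\Delta k$. The fraction is then below $4.6\,\Delta k$, which is informative for bandwidths about ten times smaller than those used so far.

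***GHD predictions at arbitrary waiting time.—*** The derivation of Eq. (4) in Ref. [7] assumes that fluctuations obey the linearized kinetic equation and that their covariance is that of a GGE. We keep the first assumption. For the second, we substitute the actual covariance of the input, following the general principle of Refs. [1,11–13].

Let $\lambda_j$ be the eigenvalues of the *input* field in a window of length $L$, and let $S(q;t,t_0)=\int dx\,e^{-iqx}C$. In the ballistic limit, $q\to0$ at fixed $qt$ and $qt_0$, our main result is

$$
S(q;t,t_0)=\lim_{L\to\infty}\frac1L\,{\rm Cov}\Big[\sum_jF_{qt}(\lambda_j),\ \sum_jF^*_{qt_0}(\lambda_j)\Big], \tag{9}
$$

$$
F_u(\lambda)=h(\lambda)e^{-iuv(\lambda)}+4\int d\mu\,\varphi(\lambda,\mu)\rho(\mu)e^{-iuv(\mu)} . \tag{10}
$$

The two terms of $F_u$ describe the effect of adding one soliton. Its dressed intensity travels at its own velocity, while the rest is carried by the solitons that it displaces. One has $F_0=4y$ and $|F_u|\le4y$. Equation (9) has no free parameters and requires no propagation of the field.

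Separating the pairing of each eigenvalue with itself gives

$$
C\simeq\frac1{\Delta t}\,\mathcal C\Big(\frac x{\Delta t}\Big)+\frac1{t_0}\,\mathcal A\Big(\frac x{t_0},\frac t{t_0}\Big), \tag{11}
$$

$$
\mathcal A(\zeta,r)=\iint d\lambda\,d\mu\;h(\lambda)h(\mu)R(\lambda,\mu)\,\delta\big(\zeta-rv(\lambda)+v(\mu)\big).
$$

The kernel $R$, given in Eq. (S9), is fixed by the pair correlation of the input eigenvalues. The first term is exactly Eq. (4), obtained here without a soliton entropy or a semiclassical limit of a quantum model.

The aging term $\mathcal A$ has total weight $\chi_0-\chi_{\rm GGE}$. For $\Delta t\ll t_0$, it is a broad background of relative height $O(\Delta t/t_0)$. For $\Delta t\sim t_0$, both terms have the same order. With this term included, the sum rules hold at any nonlinearity (see SM).

At $t_0=0$, the result depends only on mean densities of states. With the filling $\vartheta=4\rho/h$,

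$$
C(t,0,x)\simeq-\frac1{4t}\int d\lambda\,h^2\,\partial_\beta\vartheta\big|_{\beta=0}\;\delta\Big(\frac xt-v\Big). \tag{12}
$$

Correlations with the input thus collapse onto a second ballistic profile, which is computable from the DOS of two nearby spectra $n_\beta$.

***Comparison with microscopic dynamics and experiment.—*** At first order in $g$, the correlator can be computed directly from Eq. (2) for all $q$, $t$ and $t_0$, see Eq. (S11). The ballistic limit of that expression is

$$
\begin{aligned}
C\simeq{}&\int\frac{dk}{2\pi}\,n^2\,(1+2g\,Hn')\,\delta(x-2k\Delta t)\\
&+\iint\frac{dk\,dl}{(2\pi)^2}\,R_1(k,l)\,\delta(x-2kt+2lt_0),\\[2pt]
R_1(k,l)={}&2g\,\frac{n'(k)n^2(l)-n^2(k)n'(l)}{k-l},
\end{aligned} \tag{13}
$$

where $Hf(k)=\pi^{-1}\,{\rm p.v.}\!\int dl\,f(l)/(k-l)$. An independent calculation in the SM shows that hydrodynamics gives the same two terms.

The weights satisfy

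$$
\chi_{\rm GGE}-\chi_0=\frac g{2\pi^2}\iint dk\,dl\,[n(k)+n(l)]\Big[\frac{n(k)-n(l)}{k-l}\Big]^2+O(g^2). \tag{14}
$$

The integral is strictly positive, so every spectrum ages at this order. The aging term has negative weight here, whereas Eq. (8) forces a positive weight for narrowband inputs.

For a Gaussian spectrum of variance $\sigma^2$, the equal-time correlator acquires the tail

$$
C(t,t,x)\simeq-\frac{4g}{3\sqrt3\,\sigma^4t}\,e^{-x^2/12\sigma^2t^2}, \tag{15}
$$

outside its microscopic central peak. Equation (4) has no such tail.

These results are compatible with the collapse reported in Ref. [7]. Equation (13) gives $\mathcal A(0,1)=-(g/\pi^2)\int dk\,n(n')^2$ and, at leading order, $\mathcal C(0)=n(0)^2/4\pi$. For the experimental spectrum, the ratio of background to peak is then $-3.1\,\Delta k^{-2}\Delta t/t_0$. This is about $-5\%$ at $\Delta k=2.81$, $\Delta t=1$ and $t_0=7.5$. First order is only indicative at this bandwidth.

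The published kurtosis data suggest that $\Lambda$ is far from zero. For a flat-top spectrum, changing $\beta$ only changes the input power $P$, and Eq. (7) becomes

$$
\Lambda=-2\chi_0\Big[2(4-\kappa_4)-\frac{\partial\kappa_4}{\partial\ln P}\Big]. \tag{16}
$$

Reference [7] reports $\kappa_4=2.50$ at $2.84$ mW and $2.85$ at $5.85$ mW. Approximating its spectrum by a flat top and the derivative by a finite difference, and neglecting losses, gives $\Lambda\approx-4\chi_0$. At the experimental times, the faint aging background would then dominate the second moment (6) and make it negative.

***Discussion.—*** The ballistic correlator of integrable turbulence depends on two times. The GGE formula covers $\Delta t\ll t_0$, and Eq. (9) extends it to all ratios $t/t_0$. The aging term exceeds the diffusive correction [9], of relative order $1/\Delta t$, once $\Delta t^2\gg t_0$.

The results have different status. The finite-pulse sum rules and the bound (8) are proved from Eq. (2) and its scattering problem. Equation (13) is the exact ballistic limit of the first Taylor coefficient in $g$; we do not control the remainder uniformly in time. Equations (9)–(12) rest on linearized GHD, as Eq. (4) does, and are not proved from the fNLS equation.

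Recordings such as those of Ref. [7] could test the profile (12), the widening equal-time tail, and the loss of collapse at $\Delta t\sim t_0$. A numerical evaluation of Eq. (9) must sample the Fourier moduli as well as the phases, since fixed moduli remove the fluctuations of the total intensity.

***Data availability.—*** No experiments or simulations were performed. All numbers follow from the formulas above and from values published in Ref. [7].

---

# Supplementary Material

## 1. Exact results for the fNLS equation

### 1.1 Moments of the correlator

Let $\psi_0$ be a centered circular Gaussian field on the line. Assume that its covariance operator $\mathcal N$ satisfies ${\rm Tr}[\mathcal N(1+x^2-\partial_x^2)]<\infty$. A PCW multiplied by a smooth window is an example. Define

$$
N=\int I,\quad X=\int xI,\quad V=\int x^2I,\quad K=\int|\partial_x\psi|^2,\quad U=\int I^2,
$$

and $J=2\Im\int\psi^*\partial_x\psi$.

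Almost surely, $\psi_0$ has finite energy and variance. The solution is then global, it conserves $N$, $J$ and $K-U$, and it obeys the virial identities [15]

$$
\dot X=J,\qquad \dot V=4\Im\int x\psi^*\partial_x\psi,\qquad \ddot V=8K-4U. \tag{S1}
$$

The inequality $U\le N^{3/2}K^{1/2}$ gives $K(t)\le2K(0)+N^3$. All these quantities are therefore bounded by polynomials in norms of $\psi_0$, which have finite moments. This justifies the exchanges of averages, integrals and derivatives below.

Let the label "lin" denote linear evolution of the same input. Equation (S1) gives $X=X_{\rm lin}$. Since $K(s)-K(0)=U(s)-U(0)$, it also gives

$$
V(t)=V_{\rm lin}(t)+\int_0^tds\,(t-s)\,[4U(s)-8U(0)]. \tag{S2}
$$

Define $M_m=\iint dx\,dx_0\,(x-x_0)^m\,{\rm Cov}[I(t,x),I(t_0,x_0)]$. Expanding the power,

$$
M_0={\rm Var}\,N,\qquad M_1={\rm Cov}[X(t)-X(t_0),N],
$$

$$
M_2={\rm Cov}[V(t)+V(t_0),N]-2\,{\rm Cov}[X(t),X(t_0)].
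$$

Reweighting the input by $e^{-\beta N}$ produces the Gaussian ensemble with covariance $\mathcal N(1+\beta\mathcal N)^{-1}$. For any observable $O$, we have ${\rm Cov}[O,N]=-\partial_\beta\langle O\rangle_\beta|_{\beta=0}$. Hence $M_0=M_0^{\rm lin}$, $M_1=M_1^{\rm lin}$, and

$$
\begin{aligned}
M_2&=M_2^{\rm lin}+W(t)+W(t_0),\\
W(t)&=4\int_0^tds\,(t-s)\,\partial_\beta\big\langle2U(0)-U(s)\big\rangle_\beta\Big|_{\beta=0}.
\end{aligned} \tag{S3}
$$

These identities are exact for every pulse.

In the homogeneous bulk, the reweighted spectrum is $n_\beta$. Per unit length, $\langle U(0)\rangle_\beta=2N_\beta^2$ and $\langle U(s)\rangle_\beta=\kappa_4N_\beta^2$, so $W$ becomes $w$. By Wick's theorem, $C_{\rm lin}=|G(\Delta t,x)|^2$, where

$$
G(\tau,x)=\int\frac{dk}{2\pi}\,n(k)\,e^{ikx-ik^2\tau}.
$$

Plancherel's theorem gives $\int|G|^2=\chi_0$ and $\int x^2|G|^2=\int\frac{dk}{2\pi}|n'-2ik\tau n|^2$. Equations (5)–(7) follow.

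### 1.2 Bound on the weight of the GGE correlator

We first show that every bounded, compactly supported $\psi$ satisfies

$$
\sum_j(\Im\lambda_j)^2\le\tfrac12\sqrt{NU}. \tag{S4}
$$

The method, Jensen's formula for a regularized determinant, is standard for non-self-adjoint operators [16].

The scattering problem reads $Y_1'=-i\lambda Y_1+\psi Y_2$ and $Y_2'=i\lambda Y_2-\psi^*Y_1$. Integrating the first equation from $+\infty$ and the second from $-\infty$ gives $\psi Y_2=B(\lambda)\psi Y_2$ for a decaying solution, where $B$ has kernel

$$
B(x,x')=\psi(x)\int_{z<\min(x,x')}dz\;e^{i\lambda(x+x'-2z)}\psi^*(z).
$$

The regularized determinant $D(\lambda)=\det_2(1-B)$ is analytic in the upper half-plane, and its zeros are the $\lambda_j$ with their multiplicities. In terms of the Hilbert–Schmidt norm, it obeys $\log|D|\le\frac12\|B\|_2^2$, and $\log|D|=O(\|B\|_2^2)$ for small $B$ [17].

Write $\lambda=\xi+iy$. Bounding the kernel directly gives $\|B\|_2^2\le N\|\psi\|_\infty^2/4y^3$. Thus $D$ is bounded above any horizontal line, and $\log|D(iZ)|=O(Z^{-3})$ as $Z\to\infty$. Applying Plancherel's theorem in $\xi$, integrating over $x'$, and then using Young's inequality,

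$$
\int d\xi\,\|B\|_2^2=\frac\pi{2y}\iint_{z<x}dx\,dz\,I(x)I(z)e^{-2y(x-z)}\le\frac{\pi U}{4y^2}.
$$

Now apply the Poisson–Jensen inequality in the half-plane $\Im\lambda>y$ at the point $iZ$. Multiply it by $Z$ and let $Z\to\infty$. Each zero contributes $2(\Im\lambda_j-y)$, and the Poisson kernel contributes at most $1/\pi$. Therefore

$$
\sum_j(\Im\lambda_j-y)_+\le\frac1{4\pi}\int d\xi\,\|B\|_2^2\le\frac U{16y^2}. \tag{S5}
$$

The trace formula $4\sum_j\Im\lambda_j\le N$ [18] bounds the same sum by $N/4$. Consequently,

$$
\sum_j(\Im\lambda_j)^2=2\int_0^\infty dy\sum_j(\Im\lambda_j-y)_+\le2\int_0^\infty dy\,\min\Big(\frac N4,\frac U{16y^2}\Big)=\frac{\sqrt{NU}}2 .
$$

This proves Eq. (S4).

For a PCW restricted to a window of length $L$, we have $\langle N\rangle\le L$ and $\langle U\rangle\le2L$. The Cauchy–Schwarz inequality gives $L^{-1}\langle\sum_j(\Im\lambda_j)^2\rangle\le1/\sqrt2$. By Fatou's lemma, any limiting DOS satisfies $\int\rho y^2\le1/\sqrt2$. Since $0\le h\le4y$, Eq. (8) follows.

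The mismatch of weights is not confined to $q=0$. Suppose the structure factor of the intensity current stays below a constant $c$, as any ballistic description requires. The continuity equation and the triangle inequality then give

$$
\big|\sqrt{S(q;t,t)}-\sqrt{S(q;0,0)}\big|\le|q|t\sqrt c .
$$

So $S(q;t,t)$ is close to $\chi_0$ for small fixed $qt$, however large $t$ is. Equation (4) would give $\chi_{\rm GGE}$ instead.

## 2. Hydrodynamic correlation functions for partially coherent waves

### 2.1 Propagation of the input fluctuations

We make two assumptions.

1. At the ballistic scale, the conserved densities are carried by the DOS. Its fluctuations obey $\partial_t\rho+\partial_x(v\rho)=0$, linearized about the mean DOS. Equation (4) also requires this [5–7].
2. At this scale, the initial fluctuations are uncorrelated in $x$. Their covariance is that of the input eigenvalues,

$$
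\mathcal K(\lambda,\mu)=\lim_{L\to\infty}\frac1L{\rm Cov}\Big[\sum_j\delta(\lambda-\lambda_j),\sum_j\delta(\mu-\lambda_j)\Big]. \tag{S6}
$$

The second assumption reflects the short correlation length of the input. The initial transient moves conserved densities only over microscopic distances, so it does not change $\mathcal K$.

Below, $\rho$ and $\vartheta=4\rho/h$ also denote multiplication operators. Equation (3) reads

$$
(1+\varphi\vartheta)h=4y,\qquad(1+\varphi\vartheta)(hv)=4yv_0 . \tag{S7}
$$

Applying $-4\varphi$ to the kinetic equation gives $\partial_th+\partial_x(hv)=0$. It follows that $\partial_t\vartheta+v\,\partial_x\vartheta=0$. Varying $\rho=\vartheta h/4$ and using $\delta h=-4\varphi\,\delta\rho$ identifies the normal modes:

$$
\eta\equiv(1+\vartheta\varphi)\,\delta\rho=\tfrac14h\,\delta\vartheta,\qquad\partial_t\eta+v\,\partial_x\eta=0 . \tag{S8}
$$

By Eq. (S7) and the symmetry of $\varphi$, the intensity fluctuation is $\delta I=\int4y\,\delta\rho=\int h\eta$. Its Fourier component at time $t$ is

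$$
\delta I_q(t)=\int d\lambda\,he^{-iqvt}\eta_q(0)=\int d\lambda\,\big[(1+\varphi\vartheta)he^{-iqvt}\big]\,\delta\rho_q(0).
$$

The bracket is $F_{qt}$ of Eq. (10), and $|F_u|\le h+4\varphi\rho=4y$. Taking the covariance with Eq. (S6) gives Eq. (9).

Split Eq. (S6) into coincident and distinct eigenvalues, $\mathcal K=\rho(\lambda)\delta(\lambda-\mu)+\rho_2(\lambda,\mu)$. The covariance of $\eta$ is then $\rho(\lambda)\delta(\lambda-\mu)+R$, with

$$
R=\vartheta\varphi\rho+\rho\varphi\vartheta+\vartheta\varphi\rho\varphi\vartheta+(1+\vartheta\varphi)\,\rho_2\,(1+\varphi\vartheta). \tag{S9}
$$

Transporting both arguments along their characteristics gives Eq. (11).

Suppose that $h(\lambda)h(\mu)R(\lambda,\mu)$ is integrable and that the velocities are continuously distributed. The Riemann–Lebesgue lemma then removes the aging term from $S$ as $qt_0\to\infty$, leaving Eq. (4). In a GGE, $R=0$.

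For $t_0=0$, the second sum in Eq. (9) is $\sum_j4\Im\lambda_j=N$. A covariance with $N$ is the derivative $-\partial_\beta$, so $S=-\int F_{qt}\,\partial_\beta\rho$. Equation (S8) turns this into $-\frac14\int h^2e^{-iqvt}\partial_\beta\vartheta$, which is Eq. (12).

### 2.2 Consistency with the sum rules

Let $Q_m=\int hv^m\eta$, with all covariances taken per unit length. The moments of Eq. (11) are

$$
\langle Q_0^2\rangle,\qquad\Delta t\,\langle Q_1Q_0\rangle,\qquad(t^2+t_0^2)\langle Q_2Q_0\rangle-2tt_0\langle Q_1^2\rangle . \tag{S10}
$$

Equation (S7) gives $Q_0=\delta N$ and $Q_1=\delta J$. Thus $\langle Q_0^2\rangle=\chi_0$ and $\langle Q_1^2\rangle=\chi_J$, and the first moment is that of linear propagation.

Varying $\rho v=\vartheta hv/4$ gives $(1+\vartheta\varphi)\,\delta(\rho v)=v\eta$. Hence $Q_2=\delta T$, where $T=\int4yv_0\,\rho v$ is the stationary flux of $J$. Microscopically, this flux is $4\langle|\partial_x\psi|^2\rangle-2\langle I^2\rangle$. Energy conservation gives

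$$
T=4\int\frac{dk}{2\pi}k^2n_\beta-2(4-\kappa_4)N_\beta^2 .
$$

It follows that $\langle Q_2Q_0\rangle=-\partial_\beta T=\chi_J+\Lambda$. The second moment in Eq. (S10) is therefore $\chi_J\Delta t^2+\Lambda(t^2+t_0^2)$, as Eq. (6) requires.

## 3. Weak nonlinearity

### 3.1 Microscopic calculation

Let $\mathcal U(\tau,x)$ be the linear propagator, and define

$$
a(u)=\int\frac{dk}{2\pi}\,n\,e^{-iku},\qquad b(u)=\int\frac{dk}{2\pi}\,n^2e^{-iku}.
$$

At zeroth order,

$$
S_0(q,\tau)=\int\frac{dk}{2\pi}\,n(k+\tfrac q2)\,n(k-\tfrac q2)\,e^{-2ikq\tau}.
$$

The first correction to the field is $\psi^{(1)}(t)=2ig\int_0^td\tau\,\mathcal U(\tau)*(|\psi|^2\psi)(t-\tau)$, evaluated on the linear solution. The correction to the intensity, $2\Re(\psi^*\psi^{(1)})$, is quartic in the input.

In its covariance with a zeroth-order intensity, two of these four fields are paired with that intensity and the other two with each other. A pairing inside $|\psi|^2\psi$ only rotates the phase of $\psi$ and drops out. Pairing the outer $\psi^*$ with either factor $\psi$ replaces the correction by

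$$
-8g\int_0^td\tau\;\Im[\mathcal U(\tau)G^*(\tau)]*I(t-\tau).
$$

This is the mean-field response familiar from Alber's equation [19].

The Fourier transforms of $\mathcal UG^*$ and $\mathcal U^*G$ are $e^{-iq^2\tau}a(2q\tau)$ and $e^{iq^2\tau}a(2q\tau)$. The response kernel is thus $8g\sin(q^2\tau)\,a(2q\tau)$. Adding the corrections to both intensities gives, at all times,

$$
S=S_0(q,\Delta t)+8g\int_{-t_0}^{t}d\tau\,\sin(q^2|\tau|)\,a(2q\tau)\,S_0(q,\Delta t-\tau)+O(g^2). \tag{S11}
$$

Let $q\to0^+$ at fixed $u=2qt$ and $u_0=2qt_0$. Dominated convergence gives

$$
S\to b(u-u_0)+2g\int_{-u_0}^{u}dr\,|r|\,a(r)\,b(u-u_0-r). \tag{S12}
$$

Negative $q$ follows by complex conjugation.

Extending the integral to the whole line gives the first line of Eq. (13), because $\int dr\,|r|a(r)e^{ikr}=Hn'(k)$. Call the remainder $A(u,u_0)$. It vanishes as $u,u_0\to\infty$ at fixed difference, and it satisfies

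$$
(\partial_u+\partial_{u_0})A=2g\,[\,u\,a(u)b(-u_0)+u_0\,a(-u_0)b(u)\,].
$$

The function $\iint\frac{dk\,dl}{(2\pi)^2}R_1e^{-iku+ilu_0}$ has both properties, since the derivative multiplies $R_1$ by $-i(k-l)$. The two functions therefore coincide, which establishes Eq. (13).

Equation (14) follows from the identity

$$
\int dk\,f\,Hn'=\frac1{2\pi}\iint dk\,dl\,\frac{[f(k)-f(l)][n(k)-n(l)]}{(k-l)^2}
$$

with $f=n^2$.

For a Gaussian spectrum, $a=e^{-\sigma^2u^2/2}$, $b=\chi_0e^{-\sigma^2u^2/4}$ and $\chi_0=\sqrt\pi/\sigma$. Equation (S12) then gives

$$
S(q;t,t)=\chi_0\Big[1+\frac{8g}{3\sigma^2}\big(1-e^{-3\sigma^2q^2t^2}\big)\Big].
$$

The Fourier transform of its $q$-dependent part is Eq. (15).

### 3.2 Hydrodynamic calculation at the same order

We now recover both terms of Eq. (13) from hydrodynamics, as formal series in $g$. In terms of Fourier modes $c_k$ on a ring of length $L$, the conserved charges are [20]

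$$
\mathcal Q_f=\sum_kf(k)|c_k|^2-g\,\mathcal P_f+O(g^2),\qquad
\mathcal P_f=\frac1L\sum_{k_1+k_2=k_3+k_4}\Gamma_f\,c_1^*c_2^*c_3c_4,
$$

$$
\Gamma_f=\frac{f_1+f_2-f_3-f_4}{k_1^2+k_2^2-k_3^2-k_4^2}.
$$

For $k_1=k_3=k$ and $k_2=k_4=l$, the kernel is defined by its limit $\Gamma_f(k,l)=[f'(k)-f'(l)]/2(k-l)$.

*Aging term.* The GGE with the same mean charges as the input is the Gaussian measure multiplied by $1+g\!:\!\mathcal P_{1/n}\!:$, where the colons denote Wick ordering. This factor leaves every $\langle\mathcal Q_f\rangle$ unchanged at first order.

Four complete pairings contribute to the covariance of two charges. Per unit length, the input covariance of $\mathcal Q_f$ and $\mathcal Q_{\tilde f}$ minus their GGE covariance is

$$
-4g\iint\frac{dk\,dl}{(2\pi)^2}f(k)\tilde f(l)\,n^2(k)n^2(l)\,\Gamma_{1/n}(k,l)=\iint\frac{dk\,dl}{(2\pi)^2}f(k)\tilde f(l)\,R_1(k,l).
$$

This difference is already of order $g$, so it is transported with the free velocities $2k$ and $2l$. The result is the second line of Eq. (13).

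*Stationary term.* Taylor coefficients do not depend on the sign of $g$, so we may use the GHD of the defocusing equation [9]. For a rapidity density $\varrho(\theta)/2\pi$, its dressing and velocity are

$$
f^{\rm dr}=f+gH(\varrho f^{\rm dr}/1^{\rm dr})',\qquad v=(2\theta)^{\rm dr}/1^{\rm dr}.
$$

Its GGE correlator is $\int\frac{d\theta}{2\pi}\varrho^2\,1^{\rm dr}\,\delta(x-v\Delta t)$.

Matching $\langle\mathcal Q_f\rangle/L=\int\frac{d\theta}{2\pi}f\varrho$ gives $\varrho=n+g(nHn)'$. To the same order, $1^{\rm dr}=1+gHn'$ and $v=2\theta+2gHn$. In the variable $k=v/2$, the weight becomes

$$
n^2+2gn(nHn)'+gn^2Hn'-g(n^2Hn)'=n^2(1+2gHn').
$$

This is the first line of Eq. (13).
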